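\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\bf On the energy equality and uniqueness for very weak solutions of the
compressible and density-dependent Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distributional solutions with bounded density of the barotropic compressible and
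of the inhomogeneous incompressible Navier--Stokes equations. Vacuum is allowed, and no
energy bound, energy inequality or derivative of the unknowns is assumed.

We first show that if the initial energy is finite and the velocity lies in $L^r_tL^s_x$,
with $1/r+1/s\le 1/2$ and $s\ge4$, then the solution has finite energy and dissipation and
satisfies the energy equality. It coincides with the classical solution whenever the
latter exists.

We then determine the exact uniqueness threshold for periodic compressible flows without
vacuum in the scale $L^r_tC^\alpha_x$, $0\le\alpha<1$. Uniqueness of classical solutions
holds for $r\ge2/(1+\alpha)$, which is precisely the complement of the non-uniqueness
range found by Huang and Zhou.
\end{abstract}

\section{Introduction}
Let $d\in\{2,3\}$, and let $\Omega$ be the torus $\T^d=(\R/2\pi\mathbb{Z})^d$ or a bounded
domain of $\R^d$ with smooth boundary. In $Q=(0,T)\times\Omega$, with $T<\infty$, we study
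the system
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_t\rho+\Div(\rho u)&=0&&\text{in }Q,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)-Lu+\nabla\pi&=0&&\text{in }Q,\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\\
(\rho,\rho u)|_{t=0}&=(\rho_0,\rho_0u_0)&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $L=\mu\Delta+(\mu+\lambda)\nabla\Div$, with constants $\mu>0$ and $2\mu+\lambda>0$.
The system is closed in one of two ways.
\begin{itemize}
\item[(C)] \emph{Compressible flow:} $\pi=p(\rho)$, where $p\in C^1([0,\infty))$ and
$p(0)=0$. The function $p$ need not be monotone.
\item[(I)] \emph{Inhomogeneous incompressible flow:} $\Div u=0$, and $\pi$ is an unknown.
In this case we put $p\equiv0$ in all formulas.
\end{itemize}
Set
\[
P(\rho)=\rho\int_1^\rho\frac{p(z)}{z^2}\dd z,\qquad
a(u,v)=\int_\Omega\big(\mu\nabla u:\nabla v+(\mu+\lambda)\Div u\Div v\big)\dd x,
\]
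with $P(0)=0$. Smooth solutions satisfy the energy equality
\begin{equation}\label{eq:EE}
\int_\Omega\Big(\tfrac12\rho|u|^2+P(\rho)\Big)(t)\dd x+\int_0^ta(u,u)\dd\tau
=\int_\Omega\Big(\tfrac12\rho_0|u_0|^2+P(\rho_0)\Big)\dd x.
\end{equation}
The existence theory of P.-L.~Lions~\cite{PLL} and of Feireisl, Novotn\'y and
Petzeltov\'a~\cite{FNP} is built on the corresponding inequality, and so is the theory of
weak--strong uniqueness~\cite{Ger,FJN}. The equations themselves, however, make sense as
soon as $\rho$ is bounded and $u\in L^2(Q)$. We call such solutions \emph{very weak}. The
problem addressed here is to decide when the balance laws alone force a very weak solution
to have finite energy, and to agree with the classical solution.

For incompressible flows of constant density there is a well developed answer.
J.-L.~Lions~\cite{JLL}, for $r=s=4$, and Shinbrot~\cite{Shi} proved the energy equality
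for Leray--Hopf solutions such that
\begin{equation}\label{eq:S}
u\in L^r(0,T;L^s(\Omega)),\qquad \frac1r+\frac1s\le\frac12,\qquad 4\le s\le\infty.
\end{equation}
Uniqueness of very weak solutions in scaling invariant classes was proved by Fabes, Jones
and Rivi\`ere~\cite{FJR}. Galdi~\cite{Gal} showed that very weak solutions in $L^4(Q)$ with
$L^2$ data are automatically of Leray--Hopf type, and Berselli and Chiodaroli~\cite{BC}
extended this to Shinbrot's exponents. Cheskidov and Luo~\cite{CL} proved that the endpoint
$L^2_tL^\infty_x$ is sharp.

For variable density the problem has become concrete through convex integration. After the
work of Li, Qu, Zeng and Zhang~\cite{LQZZ} on fractional viscosity, Huang and
Zhou~\cite{HZ} constructed infinitely many very weak solutions of the compressible system
on $\T^3$ that start from rest. Their densities lie between $3/4$ and $5/4$, and their
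velocities belong to $L^r_tC^\alpha_x$ for any prescribed $0\le\alpha<1$ and
$1\le r<2/(1+\alpha)$. To our knowledge there has been no result in the opposite direction,
even for bounded solutions: the known criteria for~\eqref{eq:EE} and for weak--strong
uniqueness all presuppose finite energy and $\nabla u\in L^2(Q)$.

Our first result removes these assumptions. The spaces $H$ and $V$ are the usual $L^2$ and
$H^1$ spaces for the problem; they are recalled, with the definition of very weak
solution, in Section~\ref{sec:setting}.

\begin{theorem}\label{thm:energy}
Let $0\le\rho_0\in L^\infty(\Omega)$ and $u_0\in H$. Let $(\rho,u)$, with
$0\le\rho\in L^\infty(Q)$, be a very weak solution of~\eqref{eq:NS} in case {\rm(C)} or
{\rm(I)}. If $u$ satisfies~\eqref{eq:S}, then
\[
\sqrt\rho\,u\in L^\infty(0,T;L^2(\Omega)),\qquad u\in L^2(0,T;V),
\]
and~\eqref{eq:EE} holds for almost every $t\in(0,T)$.
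\end{theorem}

\begin{remark}
The density is only bounded and measurable, and may vanish on an arbitrary set. The
conclusion $\nabla u\in L^2(Q)$ holds on all of $Q$, vacuum included.
\end{remark}

By a \emph{classical solution} we mean a pointwise solution with
$0\le\tilde\rho\in C^1(\overline Q)$, $\tilde u\in C^1(\overline Q)$,
$\nabla^2\tilde u\in C(\overline Q)$ and $(\tilde\rho,\tilde u)|_{t=0}=(\rho_0,u_0)$.

\begin{theorem}\label{thm:unique}
In the situation of Theorem~\ref{thm:energy}, assume that $\int_\Omega\rho_0\dd x>0$ and
that there is a classical solution $(\tilde\rho,\tilde u)$ with the same data. Then
$(\rho,u)=(\tilde\rho,\tilde u)$ almost everywhere in $Q$.
\end{theorem}

The last result covers all the exponents left open by the construction in~\cite{HZ}.

\begin{theorem}\label{thm:sharp}
Consider case {\rm(C)} on $\T^d$. For $0\le\alpha<1$ and $1\le r\le\infty$, let
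$\mathcal S_{r,\alpha}$ be the class of very weak solutions such that
\[
\rho,\ \rho^{-1}\in L^\infty(Q),\qquad u\in L^2(Q)\cap L^r(0,T;C^\alpha(\T^d)).
\]
\begin{itemize}
\item[(i)] If $r\ge2/(1+\alpha)$, every element of $\mathcal S_{r,\alpha}$ satisfies
$u\in L^2(0,T;L^\infty(\T^d))$, so that Theorems~\ref{thm:energy} and~\ref{thm:unique}
apply to it.
\item[(ii)] Let $d=3$, $3\lambda+2\mu\ge0$, and let $p$ be of class $C^2$ on $(0,\infty)$.
The rest state $(1,0)$ is the only element of $\mathcal S_{r,\alpha}$ with data $(1,0)$ if
and only if
\[
r\ge\frac{2}{1+\alpha}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The ``only if'' part of (ii) is the theorem of Huang and Zhou; our contribution is the
``if'' part, including the critical exponent. With $\alpha=0$ it follows that the endpoint
$(r,s)=(2,\infty)$ in Theorem~\ref{thm:unique} is optimal. We make no claim of optimality
for $s<\infty$, and we do not treat unbounded densities.
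\end{remark}

Section~\ref{sec:setting} contains the definitions and a comparison with earlier work.
Theorem~\ref{thm:energy} is proved in Section~\ref{sec:energy}, and
Theorems~\ref{thm:unique} and~\ref{thm:sharp} in Section~\ref{sec:unique}.

\section{Functional framework and relation to earlier results}\label{sec:setting}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|$ and $(\cdot,\cdot)$
for the norm and scalar product of $L^2(\Omega)$. For $X=L^\infty$ or $C^\alpha$, the
notation $u\in L^r(0,T;X)$ means that $u$ is measurable on $Q$ and
$\|u(\cdot)\|_X\in L^r(0,T)$. On the torus all boundary conditions are void.

\subsection{On very weak solutions}
Let $H$ and $V$ be the closures, in $L^2$ and $H^1$ respectively, of the smooth vector
fields with compact support in $\Omega$; in case (I) these fields are required to be
divergence-free. Since $a(v,v)\ge\min\{\mu,2\mu+\lambda\}\|\nabla v\|^2$ on $V$, the formula
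\[
\|v\|_V^2=a(v,v)+\|v\|^2
\]
defines a norm equivalent to that of $H^1$. Let $A$ be the associated self-adjoint operator
in $H$. It has compact resolvent. By elliptic regularity for the Lam\'e and Stokes systems,
its eigenfunctions $e_1,e_2,\dots$ are smooth on $\overline\Omega$. We let
$V_N=\operatorname{span}\{e_1,\dots,e_N\}$ and $V_\infty=\bigcup_NV_N$, and we denote by
$P_N$ the orthogonal projection of $H$ onto $V_N$. Then $P_N\to I$ strongly in $H$ and in
$V$. Integration by parts and density give
\begin{equation}\label{eq:A}
(z,A\psi)=(z,\psi-L\psi)\qquad\text{for }z\in H,\ \psi\in V_\infty.
\end{equation}

\begin{definition}[very weak solutions]\label{def:vw}
Let $0\le\rho_0\in L^\infty(\Omega)$ and $u_0\in H$. A pair $(\rho,u)$ with
$0\le\rho\in L^\infty(Q)$ and $u\in L^2(0,T;H)$ is a very weak solution of~\eqref{eq:NS} if
\begin{gather*}
\int_Q\big(\rho\,\partial_t\varphi+\rho u\cdot\nabla\varphi\big)\dd x\dd t
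=-(\rho_0,\varphi(0)),\\
\int_Q\big(\rho u\cdot\partial_t\phi+\rho u\otimes u:\nabla\phi+u\cdot L\phi
+p(\rho)\Div\phi\big)\dd x\dd t=-(\rho_0u_0,\phi(0))
\end{gather*}
for all $\varphi,\phi\in C^\infty_c([0,T)\times\overline\Omega)$ such that $\phi=0$ on
$\partial\Omega$ and, in case {\rm(I)}, $\Div\phi=0$.
\end{definition}

We shall use the renormalization theorem of DiPerna and Lions~\cite{DL}, see
also~\cite{PLL}, in the following form. In a bounded domain it is applied after extending
$\rho$ and $u$ by zero.

\begin{lemma}\label{lem:DL}
Let $(\rho,u)$ be a very weak solution with $u\in L^2(0,T;V)$, and let
$\beta\in C^1([0,\infty))$. Then, for almost every $t$,
\[
\int_\Omega\beta(\rho(t))\dd x+\int_0^t\big(\rho\beta'(\rho)-\beta(\rho),\Div u\big)\dd\tau
=\int_\Omega\beta(\rho_0)\dd x.
\]
\end{lemma}

\subsection{Comparison with earlier results}
For solutions that are already known to have finite energy and $\nabla u\in L^2(Q)$, the
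equality~\eqref{eq:EE} has been studied extensively. Results without vacuum are due, among
others, to Leslie and Shvydkoy~\cite{LS} and to Nguyen, Nguyen and Tang~\cite{NNT}.
Yu~\cite{Yu} allowed vacuum in case (C), assuming $\nabla\sqrt\rho\in L^\infty_tL^2_x$ and
$u\in L^4_tL^6_x$; see~\cite{CLWX} for bounded domains and~\cite{YWW,CZZZ} for the
exponents of Lions and Shinbrot. Very recently Wang and Ye~\cite{WY} showed that, for
finite energy isentropic flows on $\T^3$ with bounded density, no further condition on $u$
is needed if either $\inf\rho>0$ or $\nabla\sqrt\rho\in L^\infty_tL^{3/2}_x$. By~\cite{HZ},
no statement of that kind can hold for very weak solutions. The main content of
Theorem~\ref{thm:energy} is the passage from very weak to finite energy solutions, which
these papers do not consider.

In case (I), Theorem~\ref{thm:energy} also improves the criterion of Ye, Wang and
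Wei~\cite[Theorem~1.3]{YWW} for finite energy solutions with vacuum. They assume
$\nabla\sqrt\rho\in L^4(Q)$ and $u\in L^r_tL^s_x$, with $1/r+3/s=1$ and $3<s\le4$.
Interpolation with $L^2_tL^6_x$ places such a velocity in $L^4(Q)$, so the assumption on
$\nabla\sqrt\rho$ can be dropped.

\subsection{On the role of the density}
For constant density, the proofs in~\cite{Gal,BC} test the equation with the solution of a
backward Oseen problem and rely on maximal $L^q$ regularity. For~\eqref{eq:NS} the backward
operator is $\rho(\partial_t+u\cdot\nabla)+L$. Its time derivative carries a measurable
coefficient that may vanish, and that theory is not available. Mollification is of no
direct help either, since the time derivative acts on $\rho u$ and the viscosity on $u$.

We use instead the dual representation of the kinetic energy, familiar from optimal
transport~\cite{BB}:
\[
\frac12\int_\Omega\rho|u|^2\dd x=\sup_\psi\int_\Omega\Big(\rho u\cdot\psi
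-\frac12\rho|\psi|^2\Big)\dd x.
\]
For fixed $\psi$, the integral on the right is linear in $(\rho,\rho u)$, and its time
derivative is given by the equations. We penalize the supremum, in the spirit of the
Moreau--Yosida proof of the chain rule for convex functionals~\cite[Lemme~3.3]{Bre}, and
take the maximizer as test function. Because the first penalty is the viscous quadratic
form itself, the optimality condition makes the viscous term coercive without any
derivative of $u$. Moreover, every further convex penalty reappears as an additional
dissipation. We choose one that forces the maximizer to stay close to $u$ in the
norm~\eqref{eq:S}, up to a negligible error. This replaces the missing $L^q$ theory, and
it also identifies $u$ in the vacuum region.

\section{On the energy equality for very weak solutions}\label{sec:energy}
It is convenient to allow a general force, since we shall reverse time. Let
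$0\le\rho\in L^\infty(Q)$, $u\in L^2(0,T;H)$ and $f\in L^2(0,T;V')$. Assume that, for all
$\phi,\psi\in V_\infty$,
\begin{equation}\label{eq:abs}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}(\rho\phi,\psi)&=\big(\rho u,\nabla(\phi\cdot\psi)\big),\\
\frac{\mathrm d}{\mathrm dt}(\rho u,\psi)&=\big(\rho(u\cdot\nabla)\psi,u\big)-(u,A\psi)
+\langle f,\psi\rangle
\end{aligned}
\end{equation}
in $\mathcal D'(0,T)$. The right-hand sides belong to $L^1(0,T)$, so the functions
$(\rho e_i,e_j)$ and $(\rho u,e_j)$ have absolutely continuous representatives on $[0,T]$.
Using these representatives we define, for \emph{every} $t\in[0,T]$,
\[
\cL(t,\psi)=(\rho u,\psi)-\tfrac12(\rho\psi,\psi),\qquad
K(t)=\sup_{\psi\in V_\infty}\cL(t,\psi)\in[0,\infty].
\]
By continuity in time, $\cL(t,\cdot)$ is concave for every $t$. Outside a null set of times
that does not depend on $\psi\in V_\infty$, we have
\begin{gather}
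K(t)=\tfrac12\|\sqrt\rho\,u\|^2,\qquad
K(t)-\cL(t,\psi)=\tfrac12\|\sqrt\rho\,(u-\psi)\|^2,\label{eq:KL}\\
\partial_t\cL(t,\psi)=\cN(t,\psi)-(u,A\psi)+\langle f,\psi\rangle,\label{eq:dL}
\end{gather}
where
\[
\cN(t,\psi)=\big(\rho(u\cdot\nabla)\psi,u-\psi\big).
\]

\begin{proposition}\label{prop:main}
Assume~\eqref{eq:abs},~\eqref{eq:S} and $K(0)<\infty$. Then $u\in L^2(0,T;V)$, the function
$K$ is bounded, and
\begin{equation}\label{eq:K}
K(t)+\int_0^t\|u\|_V^2\dd\tau=K(0)+\int_0^t\langle f,u\rangle\dd\tau
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
After decreasing $r$ we may assume that $1/r+1/s=1/2$, so that $2\le r\le4\le s$. Put
$\sigma=s$ if $s<\infty$ and $\sigma=2$ if $s=\infty$, and let
\[
g=1+\|u\|_s^r\in L^1(0,T).
\]
Constants denoted by $C$ are independent of $t$ and of the integer $k\ge1$ introduced
below.

\medskip
\noindent\emph{Step 1: the penalized problem.}
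Given $k$, choose a vector field $v\in C^\infty(\overline Q)$ with
$\int_0^T\|u-v\|_\sigma^r\dd t\le k^{-2}$. Then set
\[
M=1+\max_{[0,T]}\big(\|v\|_\sigma+\|v\|_6+\|\partial_tv\|_\sigma\big),\qquad
\eps=k^{-2}M^{-4}.
\]
Since $u\in L^r(0,T;H)$, we can next choose $N\ge k$ so large that the function
\[
\omega=k\|u-v\|_\sigma^r+k\eps^{-8r}\|u-P_Nu\|^r+\eps^{-1}\|u-P_Nu\|^2
\]
satisfies $\int_0^T\omega\dd t\le2/k$.

The projections $P_N$ need not be uniformly bounded in $L^\sigma$. We therefore relax the
$L^\sigma$ norm to
\[
\|z\|_*=\inf\big\{\|z_1\|_\sigma+\eps^{-8}\|z_2\|:\ z=z_1+z_2\big\}.
\]
This is a norm on $L^2$, and
\begin{equation}\label{eq:star}
C^{-1}\|z\|\le\|z\|_*\le\min\big\{\|z\|_\sigma,\ \eps^{-8}\|z\|\big\}.
\end{equation}
For $t\in[0,T]$ and $\phi\in V_N$ define
\[
\Phi(t,\phi)=k\|\phi-v(t)\|_*^r,\qquad
J(t,\phi)=\cL(t,\phi)-\frac\eps2\|\phi\|_V^2-\eps\,\Phi(t,\phi).
\]
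The function $J$ is continuous. It is strictly concave in $\phi$ and tends to $-\infty$ as
$\|\phi\|_V\to\infty$, uniformly in $t$. Hence $J(t,\cdot)$ has a unique maximizer
$\psi(t)\in V_N$, which depends continuously on $t$. We write
\begin{gather*}
E(t)=J(t,\psi(t)),\qquad Y=E+2,\\
R=\sqrt\rho\,(u-\psi),\qquad D=\|\psi\|_V^2+\frac1{2\eps}\|R\|^2.
\end{gather*}
When written without arguments, $\Phi$ and $\cN$ are evaluated at $(t,\psi(t))$. We add the
index $k$ when passing to the limit.

Strong concavity gives $E(t)\ge J(t,0)+\frac\eps2\|\psi\|_V^2$, and
$J(t,0)\ge-\eps kM^4\ge-1$. Therefore
\begin{equation}\label{eq:Y}
Y\ge1+\frac\eps2\|\psi\|_V^2,\qquad\|\psi\|_V\|R\|\le2(YD)^{1/2}.
\end{equation}
Clearly $E\le K$. On the other hand, a fixed $\phi\in V_\infty$ belongs to $V_N$ for large
$k$, and $\eps\,\Phi(t,\phi)\le(1+\|\phi\|_\sigma)^4/k$. It follows that
\begin{equation}\label{eq:EK}
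E_k(t)\le K(t)\quad\text{and}\quad\lim_{k\to\infty}E_k(t)=K(t)
\qquad\text{for every }t\in[0,T].
\end{equation}

\medskip
\noindent\emph{Step 2: a differential inequality.}
The maximizers stay in a bounded subset $B$ of $V_N$, and
$|E(t)-E(t')|\le\sup_{\phi\in B}|J(t,\phi)-J(t',\phi)|$. Thus $E$ is absolutely continuous.
For $h>0$ we have
\[
E(t)-E(t-h)\le J(t,\psi(t))-J(t-h,\psi(t)).
\]
Divide by $h$, let $h\to0$ and use~\eqref{eq:dL}. For almost every $t$ we obtain
\[
E'\le\cN-(u,A\psi)+\langle f,\psi\rangle+\eps kr\|\psi-v\|_*^{r-1}\|\partial_tv\|_\sigma.
\]
The last term is at most $4\eps M(k+\Phi)\le\frac4k(1+\Phi)$.

We now bound $(u,A\psi)$ from below. Since $\psi$ is a maximizer and $\Phi(t,\cdot)$ is
convex, for almost every $t$ and all $\phi\in V_N$,
\[
\big(\rho(u-\psi),\phi-\psi\big)\le\eps\,(A\psi,\phi-\psi)
+\eps\big(\Phi(t,\phi)-\Phi(t,\psi)\big).
\]
Take $\phi=P_Nu(t)$. As $A\psi\in V_N$, we have
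$(A\psi,P_Nu-\psi)=(u,A\psi)-\|\psi\|_V^2$. By~\eqref{eq:star},
$\Phi(t,P_Nu)\le C\omega$. Finally,
\[
\big(\rho(u-\psi),P_Nu-\psi\big)\ge\tfrac12\|R\|^2-\tfrac12\|\sqrt\rho\,(u-P_Nu)\|^2
\ge\tfrac12\|R\|^2-C\eps\omega.
\]
These three facts give
\[
(u,A\psi)\ge D+\Phi-C\omega,
\]
and consequently
\begin{equation}\label{eq:diff}
E'+D+\Phi\le\cN+\langle f,\psi\rangle+C\omega+\frac4k(1+\Phi).
\end{equation}

\medskip
\noindent\emph{Step 3: the convective term.}
By H\"older's inequality,
\begin{equation}\label{eq:N0}
|\cN|\le C\|u\|_s\|\psi\|_V\|R\|_r.
\end{equation}
If $s=\infty$, then $r=2$, and~\eqref{eq:Y} yields
\begin{equation}\label{eq:Ninf}
|\cN|\le\tfrac14D+CgY.
\end{equation}
If $s<\infty$, we claim that
\begin{equation}\label{eq:Nfin}
|\cN|\le Ck^{-1/s}\big(gY+D+\Phi+\omega\big).
\end{equation}
To see this, fix $t$ and write $\psi-v=z_1+z_2$ with
$\|z_1\|_s+\eps^{-8}\|z_2\|\le2\|\psi-v\|_*$. Set
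\[
W=|u-v|+2|z_1|,\qquad b=\min\{|\psi-v|,\,2|z_2|\}.
\]
At points where $2|z_1|<|\psi-v|$ we have $b=|\psi-v|$. Hence $|u-\psi|\le W+b$ almost
everywhere, and
\begin{equation}\label{eq:split}
|R|\le\min\{|R|,\sqrt\rho\,W\}+\sqrt\rho\,b.
\end{equation}
We estimate separately the contributions of these two terms to~\eqref{eq:N0}.

Let $\theta=2-r/2\in[0,1)$. Then
\[
\frac1r=\frac\theta2+\frac{1-\theta}s,\qquad\frac{1-\theta}r=\frac1s,\qquad
\frac{\theta r}2=1-\frac{(r-2)^2}4\le1.
\]
By interpolation, the first term in~\eqref{eq:split} has $L^r$ norm at most
$C\|R\|^\theta\|W\|_s^{1-\theta}$. We have $\|W\|_s^r\le C(\omega+\Phi)/k$, while
$\|\psi\|_V\|R\|^\theta\le2Y^{\theta/2}D^{1/2}$ by~\eqref{eq:Y}. The first contribution is
therefore bounded by
\[
Ck^{-1/s}\big(\|u\|_sY^{\theta/2}\big)D^{1/2}(\omega+\Phi)^{1/s}
\le Ck^{-1/s}\big(gY+D+\omega+\Phi\big),
\]
where we used Young's inequality with exponents $r,2,s$, and $Y\ge1$.

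For the second term, the embedding $V\subset L^6$ and~\eqref{eq:Y} give
$\|\psi\|_V+\|\psi-v\|_6\le C(Y/\eps)^{1/2}$. Hence
\[
\|b\|_r\le C\|b\|_4\le C\|z_2\|^{1/4}\|\psi-v\|_6^{3/4}
\le C\eps^2\|\psi-v\|_*^{1/4}(Y/\eps)^{3/8}.
\]
The second contribution is thus at most
\[
C\eps^{9/8}\|u\|_sY^{7/8}\|\psi-v\|_*^{1/4}
\le C\eps\big(\|u\|_s^{8/7}Y+\|\psi-v\|_*^2\big)\le C\eps\,(gY+\Phi).
\]
Since $\eps\le k^{-2}$, this proves~\eqref{eq:Nfin}.

\medskip
\noindent\emph{Step 4: finite energy and the energy inequality.}
Insert~\eqref{eq:Ninf} or~\eqref{eq:Nfin} into~\eqref{eq:diff}, and use
$\langle f,\psi\rangle\le\frac14D+\|f\|_{V'}^2$. For all large $k$ we get
\[
Y'+\tfrac12(D+\Phi)\le CgY+\|f\|_{V'}^2+C\omega,\qquad Y(0)\le K(0)+2.
\]
By Gronwall's lemma there is $C_0$, independent of $k$, such that
\begin{equation}\label{eq:bound}
\max_{[0,T]}Y_k+\int_0^T(D_k+\Phi_k)\dd t\le C_0.
\end{equation}
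By~\eqref{eq:EK}, $K\le C_0$ on $[0,T]$. By~\eqref{eq:star} and the bound on $\Phi_k$, we
have $\int_0^T\|\psi_k-v_k\|^r\dd t\le C/k$, so $\psi_k\to u$ in $L^2(Q)$. The bound on
$D_k$ then shows that
\[
u\in L^2(0,T;V)\qquad\text{and}\qquad\psi_k\rightharpoonup u\quad\text{in }L^2(0,T;V).
\]

Next, $\cN_k\to0$ in $L^1(0,T)$. For $s<\infty$ this follows from~\eqref{eq:Nfin}
and~\eqref{eq:bound}. For $s=\infty$, note that by~\eqref{eq:KL}
\[
\tfrac12\|R_k\|^2=K-\cL(t,\psi_k)\le K-E_k\qquad\text{for almost every }t.
\]
The right-hand side is at most $C_0+1$ and tends to zero pointwise. By dominated
convergence, $\|u\|_\infty\|R_k\|\to0$ in $L^2(0,T)$, and the assertion follows
from~\eqref{eq:N0} and~\eqref{eq:bound}.

We now integrate~\eqref{eq:diff} over $(0,t)$ and use $D+\Phi\ge\|\psi\|_V^2$. Letting
$k\to\infty$, by~\eqref{eq:EK} and weak lower semicontinuity,
\begin{equation}\label{eq:ineq}
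K(t)+\int_0^t\|u\|_V^2\dd\tau\le K(0)+\int_0^t\langle f,u\rangle\dd\tau
\qquad\text{for all }t\in[0,T].
\end{equation}

\medskip
\noindent\emph{Step 5: the reverse inequality.}
Fix $t\in(0,T]$ and regard $A$ as an operator from $V$ to $V'$. For $0<\tau<t$ put
\[
\hat\rho(\tau)=\rho(t-\tau),\qquad\hat u(\tau)=-u(t-\tau),\qquad
\hat f(\tau)=f(t-\tau)+2A\hat u(\tau).
\]
By Step~4, $\hat f\in L^2(0,t;V')$. The triple $(\hat\rho,\hat u,\hat f)$
satisfies~\eqref{eq:abs} and~\eqref{eq:S} on $(0,t)$. Its kinetic energy is
$\hat K(\tau)=K(t-\tau)$, which is finite at $\tau=0$. We may thus apply~\eqref{eq:ineq} to
it, and we find
\[
K(0)+\int_0^t\|u\|_V^2\dd\tau\le K(t)+\int_0^t\big(2\|u\|_V^2-\langle f,u\rangle\big)\dd\tau.
\]
Together with~\eqref{eq:ineq}, this is~\eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By~\eqref{eq:A}, a very weak solution satisfies~\eqref{eq:abs} with
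\[
\langle f,\psi\rangle=(u,\psi)+(p(\rho),\Div\psi),
\]
and $f\in L^2(0,T;V')$. The initial terms in Definition~\ref{def:vw} show that
$\cL(0,\psi)=(\rho_0u_0,\psi)-\frac12(\rho_0\psi,\psi)$. Since $V_\infty$ is dense in $H$,
this gives $K(0)=\frac12\|\sqrt{\rho_0}\,u_0\|^2$. Proposition~\ref{prop:main}
and~\eqref{eq:KL} yield the asserted regularity, together with
\begin{equation}\label{eq:kin}
K(t)+\int_0^ta(u,u)\dd\tau=\tfrac12\|\sqrt{\rho_0}\,u_0\|^2+\int_0^t(p(\rho),\Div u)\dd\tau.
\end{equation}
In case (I) this is~\eqref{eq:EE}.

In case (C), we can now apply Lemma~\ref{lem:DL} with $\beta=P(\cdot+\delta)$, $\delta>0$,
for which
\[
\rho\beta'(\rho)-\beta(\rho)=p(\rho+\delta)-\delta P'(\rho+\delta).
\]
The function $P$ is continuous on $[0,\infty)$, and $|P'(z)|\le C(1+|\log z|)$ on bounded
intervals. Letting $\delta\to0$ along a sequence, we obtain for almost every $t$
\[
\int_\Omega P(\rho(t))\dd x+\int_0^t(p(\rho),\Div u)\dd\tau=\int_\Omega P(\rho_0)\dd x.
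\]
Adding this to~\eqref{eq:kin} gives~\eqref{eq:EE}.
\end{proof}

\section{On uniqueness and its threshold}\label{sec:unique}
With~\eqref{eq:kin} available, Theorem~\ref{thm:unique} follows from a relative energy
argument of the type used in~\cite{Ger,FJN}. We give the details, because for bounded
densities one needs neither monotonicity of $p$ nor a positive lower bound on
$\tilde\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $w=u-\tilde u\in L^2(0,T;V)$ and $\eta=\rho-\tilde\rho$. Differentiate
$t\mapsto\cL(t,P_N\tilde u(t))$ by means of~\eqref{eq:dL}, integrate in time, and let
$N\to\infty$. The limit can be taken because $P_N\tilde u\to\tilde u$ in
$C([0,T];V)\cap C^1([0,T];H)$, $V\subset L^4$ and $u\in L^2(0,T;V)$. Subtracting the result
from~\eqref{eq:kin} and using~\eqref{eq:KL}, we get for almost every $t$
\[
\tfrac12\|\sqrt\rho\,w\|^2(t)+\int_0^ta(u,w)\dd\tau
=\int_0^t\Big[(p(\rho),\Div w)
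-\big(\rho(\partial_t\tilde u+(u\cdot\nabla)\tilde u),w\big)\Big]\dd\tau.
\]
Put $F=\partial_t\tilde u+(\tilde u\cdot\nabla)\tilde u\in L^\infty(Q)$. The equation for
$\tilde u$, tested with $w$, reads $a(\tilde u,w)=(p(\tilde\rho),\Div w)-(\tilde\rho F,w)$.
Hence
\begin{equation}\label{eq:relu}
\begin{aligned}
&\tfrac12\|\sqrt\rho\,w\|^2(t)+\int_0^ta(w,w)\dd\tau\\
&\qquad=\int_0^t\Big[\big(p(\rho)-p(\tilde\rho),\Div w\big)-(\eta F,w)
-\big(\rho(w\cdot\nabla)\tilde u,w\big)\Big]\dd\tau.
\end{aligned}
\end{equation}

For the densities, apply Lemma~\ref{lem:DL} with $\beta(z)=z^2$ to both solutions, and test
the continuity equation for $\rho$ with $\tilde\rho$. Since
$\int_\Omega\Div(\tilde\rho^2w)\dd x=0$, we find
\begin{equation}\label{eq:relrho}
\|\eta(t)\|^2=-\int_0^t\!\int_\Omega\Big[(\rho^2-\tilde\rho^2)\Div w
+2\eta\,w\cdot\nabla\tilde\rho+\eta^2\Div\tilde u\Big]\dd x\dd\tau.
\end{equation}
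Let $Z=\frac12\|\sqrt\rho\,w\|^2+\|\eta\|^2$. Both densities are bounded and $p$ is locally
Lipschitz, so~\eqref{eq:relu} and~\eqref{eq:relrho} imply
\[
Z(t)+\int_0^ta(w,w)\dd\tau\le C\int_0^t\big(Z+\|\eta\|\,\|w\|_V\big)\dd\tau.
\]
Let $\overline w$ be the mean of $w$ over $\Omega$. Conservation of mass and Poincar\'e's
inequality give
\[
|\overline w|\Big(\int_\Omega\rho_0\dd x\Big)^{1/2}=\|\sqrt\rho\,\overline w\|
\le\|\sqrt\rho\,w\|+C\|\nabla w\|.
\]
Thus $\|w\|_V^2\le C(a(w,w)+Z)$. By Young's inequality, for some $c>0$,
\[
Z(t)+c\int_0^t\|w\|_V^2\dd\tau\le C\int_0^tZ\dd\tau.
\]
Gronwall's lemma gives $\eta=0$ and $w=0$.
\end{proof}

For $\alpha>0$ the exponent $2/(1+\alpha)$ is smaller than $2$, so
Theorem~\ref{thm:sharp}(i) is not an embedding of function spaces. We use the momentum
equation to exchange regularity in space for integrability in time, through a pointwise
interpolation inequality in the manner of Hedberg~\cite{Hed}.

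\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The case $\alpha=0$ is immediate. Let $0<\alpha<1$; we may take $r=2/(1+\alpha)$. Define
\[
h(t)=1+\|u(t)\|_{C^\alpha}\in L^r(0,T),\qquad
G(x)=1+\int_0^T|u(t,x)|^2\dd t\in L^1(\T^d).
\]
Let $\cM G\ge1$ be the Hardy--Littlewood maximal function of $G$, over balls of radius at
most $1$. A subscript $\ell$ denotes convolution in space with a standard non-negative
mollifier supported in the ball of radius $\ell$. Put $m=\rho u$.

Let $0<\ell\le\ell_0:=\min\{1,\sqrt T\}$. For each $x$, the function $m_\ell(\cdot,x)$
belongs to $W^{1,1}(0,T)$, and
\[
\partial_tm_\ell=-\Div(\rho u\otimes u)_\ell-\nabla p(\rho)_\ell+Lu_\ell,\qquad
|Lu_\ell|\le C\ell^{\alpha-2}h.
\]
Let $I\subset[0,T]$ be an interval of length $\ell^2$. Since $2(1-1/r)=1-\alpha$, H\"older's
inequality gives $\int_Ih\dd t\le C\ell^{1-\alpha}$. Consequently
\[
\int_I|\partial_tm_\ell(t,x)|\dd t\le C\ell^{-1}\cM G(x).
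\]
By the Cauchy--Schwarz and Jensen inequalities, we also have
\[
\ell^{-2}\int_I|m_\ell(t,x)|\dd t\le\ell^{-1}\Big(\int_I|m_\ell(t,x)|^2\dd t\Big)^{1/2}
\le C\ell^{-1}\cM G(x).
\]
Every $t\in[0,T]$ lies in such an interval, so $|m_\ell|\le C\ell^{-1}\cM G$ almost
everywhere in $Q$.

Now $|m_\ell-\rho_\ell u|\le C\ell^\alpha h$, and $\rho_\ell$ is bounded below by a positive
constant. Hence, for almost every $(t,x)$ and all rational $\ell\in(0,\ell_0]$,
\[
|u(t,x)|\le C\big(\ell^{-1}\cM G(x)+\ell^\alpha h(t)\big).
\]
The same inequality holds for $\ell>\ell_0$, because $|u|\le h$. Optimizing in $\ell$, we
obtain
\begin{equation}\label{eq:point}
|u(t,x)|^2\le C\,\big(\cM G(x)\big)^\kappa\,h(t)^r,\qquad\kappa=\frac{2\alpha}{1+\alpha}<1.
\end{equation}
Integration in time gives
\begin{equation}\label{eq:G}
G\le C(\cM G)^\kappa\qquad\text{almost everywhere in }\T^d.
\end{equation}

We claim that $G$ is bounded. Fix $q_0\in(1,1/\kappa)$. The weak type $(1,1)$ inequality
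shows that $\cM G\in L^{\kappa q_0}(\T^d)$, so $G\in L^{q_0}(\T^d)$ by~\eqref{eq:G}. The
norm of $\cM$ on $L^q$ is bounded uniformly for $q\ge q_0$. Thus there is $C_1$,
independent of $q\ge q_0$, such that
\[
\|G\|_{q/\kappa}\le C\|\cM G\|_q^\kappa\le C_1\|G\|_q^\kappa.
\]
By induction, $\|G\|_{q_0\kappa^{-n}}\le\max\{\|G\|_{q_0},C_1^{1/(1-\kappa)}\}$ for all $n$.
Letting $n\to\infty$ proves the claim. Now~\eqref{eq:point} gives
$\|u(t)\|_\infty^2\le Ch(t)^r$, and therefore $u\in L^2(0,T;L^\infty(\T^d))$.

\medskip
(ii) If $r\ge2/(1+\alpha)$, part (i) and Theorem~\ref{thm:unique} show that the rest state
is the only element of $\mathcal S_{r,\alpha}$ with data $(1,0)$.

If $1\le r<2/(1+\alpha)$, then \cite[Theorem~1.1]{HZ} provides infinitely many distinct
solutions in the sense of Definition~\ref{def:vw} with data $(1,0)$, such that
\[
\rho\in C([0,T];C^1(\T^3)),\qquad\tfrac34\le\rho\le\tfrac54,\qquad
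\rho u\in L^2(Q)\cap L^r(0,T;C^\alpha(\T^3)).
\]
Dividing the momentum by $\rho$ shows that all of them belong to $\mathcal S_{r,\alpha}$.
\end{proof}

\end{document}
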